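\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Elements of order three in Tate-Shafarevich groups]{Elements of order three in Tate-Shafarevich groups of quadratic twists over large number fields}
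\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava, Klagsbrun, Lemke Oliver and Shnidman conjectured that, for every $n$, a positive proportion of the quadratic twists of an abelian variety have an element of order $n$ in their Tate-Shafarevich group. We prove the case $n=3$ for $100\%$ of elliptic curves over $\Q$, and for $100\%$ of odd hyperelliptic Jacobians of each genus, after base change to any sufficiently large number field that does not shrink the mod $2$ Galois image. We do not pass to an isogenous variety, and we do not need any Selmer ratio to be large.

The proof shows that Hilbert reciprocity prevents the average size of an isogeny Selmer group from being carried by a set of twists of density zero. For primes $p\geq5$, it reduces the corresponding cases of the conjecture to the first Cohen-Lenstra moment.
\end{abstract}

\maketitle

\section{Introduction}

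Let $A$ be a nonzero abelian variety over a number field $F$. For $s\in F^*/F^{*2}$, let $A_s$ be its twist by $F(\sqrt s)$. Descent at a prime $p$ gives an exact sequence
\begin{equation}\label{eq:descent}
0\to A_s(F)/pA_s(F)\to \Sel_p(A_s)\to \Sha(A_s)[p]\to 0 .
\end{equation}
We order the twists by the height $H(s)$, the product of the norms of the primes at which $s$ has odd valuation. ``Positive proportion'' means positive lower density. Motivated by Delaunay's heuristics \cite{Delaunay}, Bhargava, Klagsbrun, Lemke Oliver and Shnidman proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.1]{BKLOS2}}]\label{conj}
For every $n\geq2$, a positive proportion of the groups $\Sha(A_s)$ contain an element of order $n$.
\end{conjecture}

For $n$ a power of $2$, Smith \cite{Smith1,Smith2} has proved this for a wide class of abelian varieties. For odd $n$, the first cases are in \cite{BKLOS2}; see \cite{BFS,SW} for later work in higher dimension. These results rest on an idea of Cassels \cite{Cassels}. An isogeny $\phi$ out of $A$ has a Selmer ratio $c(\phi_s)$, which is a product of local terms, and $|\Sel_{\phi_s}(A_s)|\geq c(\phi_s)$ for all but finitely many $s$. A large ratio therefore forces the Selmer group to be large throughout a congruence class of twists.

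That mechanism is not available for a general $A$, even after a base change that creates isogenies. Indeed, \cite[\S7]{BKLOS2} starts from an elliptic curve $E/\Q$ and enlarges the field, but its conclusion concerns a curve \emph{isogenous} to $E$. The isogenies out of $E$ itself have small Selmer ratio there.

In this paper we prove Conjecture \ref{conj} for $n=3$ in that situation, where no Selmer element is forced to exist. We begin with elliptic curves.

\begin{theorem}\label{thm:elliptic}
Let $E/\Q$ be an elliptic curve with $j(E)\notin\Z$, such that $\Gal(\overline\Q/\Q)$ permutes the four subgroups of order $3$ transitively. Let $F$ be any number field containing $\mu_3$ over which $E$ has a $3$-isogeny and for which $\Gal(F(E[2])/F)\simeq S_3$. Then $\Sha(E_s/F)$ has an element of order $3$ for a positive proportion of $s\in F^*/F^{*2}$.
\end{theorem}

The hypotheses on $E$ hold for $100\%$ of elliptic curves over $\Q$, and the smallest admissible field then typically has degree $8$. The proportions are explicit.

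\begin{corollary}\label{cor:11}
Let $E\colon y^2+y=x^3-x^2$, let $W\subset E$ be a subgroup of order $3$, and let $F$ be the field of degree $8$ generated by $\mu_3$ and the field of definition of $W$. Then more than $1/108$ of the quadratic twists of $E/F$ have an element of order $3$ in their Tate-Shafarevich group.
\end{corollary}

For this curve, every $3$-isogeny out of every twist has Selmer ratio less than $1$, over $F$ and over every finite extension of $F$. See Section \ref{sec:example}.

The argument works in every dimension.

\begin{theorem}\label{thm:general}
Let $A$ be a principally polarized abelian variety over a number field $K$. Suppose that $A$ fails to have potentially good reduction at some place, or that it has potentially good reduction of positive $3$-rank at some place above $3$. Then there is a finite extension $F_0/K$ such that, for every finite extension $F/F_0$,
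\[
\dim_{\F_3}\Sel_3(A_s/F)\geq2\quad\text{for a positive proportion of }s\in F^*/F^{*2}.
\]
If $100\%$ of the quadratic twists of $A/F$ have rank at most $1$, then Conjecture \ref{conj} holds for $A/F$ and $n=3$.
\end{theorem}

Explicit conditions on $F$ are given in Theorem \ref{thm:explicit}. Smith's work supplies the rank hypothesis in many cases, and we obtain an unconditional result in each genus.

\begin{theorem}\label{thm:hyper}
Let $f\in\Z[x]$ be monic of degree $2g+1\geq3$ with Galois group $S_{2g+1}$, and suppose that some prime $q\geq5$ divides the discriminant of $f$ exactly once. Let $J$ be the Jacobian of $y^2=f(x)$. There is a number field $F_0$, over which $f$ still has Galois group $S_{2g+1}$, with the following property. If $F/F_0$ is any finite extension over which $f$ has Galois group $S_{2g+1}$, then Conjecture \ref{conj} holds for $J/F$ and $n=3$.
\end{theorem}

For each $g$, the hypotheses hold for $100\%$ of monic $f$.

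The prime $3$ enters only through the Davenport-Heilbronn theorem, which gives the first Cohen-Lenstra moment with local conditions. We write $\mathrm{CL}(F,p)$ for the analogous statement at an odd prime $p$; see Definition \ref{def:CL}.

\begin{theorem}\label{thm:allp}
Theorem \ref{thm:general} holds with $3$ replaced by any odd prime $p$, for those $F$ that satisfy $\mathrm{CL}(F,p)$.
\end{theorem}

These results fall short of the full conjecture. They require $\mu_p\subset F$, so they say nothing about twists over $\Q$, and for $p\geq5$ they are conditional.

We close the introduction with the idea of the proof. For a $3$-isogeny $\phi$, the average size of $\Sel_{\phi_s}(A_s)$ over a congruence class of twists is $1+c(\phi_s)$ \cite{BKLOS1}. This exceeds $1$, but the excess could come from a set of twists of density zero with very large Selmer groups. The usual way to exclude that is to bound a higher moment.

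We instead compare two first moments. When $\mu_3\subset F$, the kernel of $\phi_s$ is self-dual, so its local cohomology groups carry alternating pairings. At a place of toric or ordinary reduction, the local condition for a suitable $\phi$ contains a hyperbolic plane. We construct subgroups $V_0\subset V_1$ of $\Sel_{\phi_s}(A_s)$ whose local conditions differ by this plane. On average, $V_1$ has \emph{nine} times as many nonzero elements as $V_0$. But reciprocity shows that the index $[V_1:V_0]$ is never more than \emph{three}. A sparse set of twists cannot account for both facts.

The view of Selmer groups through isotropic subspaces comes from Poonen and Rains \cite{PR} and from Klagsbrun, Mazur and Rubin \cite{KMR}. Roots of unity and reciprocity laws are known to affect the statistics of class groups; see \cite{LST,SS}. The new point here is that reciprocity converts averages into a lower bound for a density. This is carried out in Sections \ref{sec:selmer} and \ref{sec:reciprocity}. Section \ref{sec:local} contains the local computations, and the theorems are proved in Sections \ref{sec:elliptic} and \ref{sec:abelian}.

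\section{Selmer structures and their average sizes}\label{sec:selmer}

From now on, $p$ is an odd prime and $F$ is a number field containing $\mu_p$. In particular, $F$ is totally complex. We fix an identification $\mu_p\simeq\F_p$, and all dimensions are over $\F_p$.

Let $S$ be a finite set of places containing those above $2p\infty$. A \emph{local class} is the set $\Sigma$ of all $s\in F^*/F^{*2}$ with a prescribed image in $\prod_{v\in S}F_v^*/F_v^{*2}$. Let $H_S(s)$ be the part of $H(s)$ coming from primes outside $S$. On a local class, $H$ is a constant multiple of $H_S$, so either height may be used to define averages and densities there. Each local class has positive density, by \eqref{eq:BSW} below with $n=2$.

Let $\chi_s$ be the quadratic character attached to $s$, and put
\[
M_s=\F_p(\chi_s),\qquad U_v=H^1(F_v,M_s).
\]
Multiplication is a perfect symmetric pairing $M_s\times M_s\to\F_p\simeq\mu_p$. By local duality, cup product gives a perfect pairing $\langle\ ,\ \rangle_v$ on $U_v$. It is antisymmetric, and hence \emph{alternating}, because $p$ is odd. For finite $v$, the local Euler characteristic formula gives
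\begin{equation}\label{eq:dimU}
\dim U_v=2\dim H^0(F_v,M_s)+\begin{cases}[F_v:\Q_p]& v\mid p,\\ 0& v\nmid p.\end{cases}
\end{equation}
In particular, $U_v=0$ if $v\nmid p$ and $s$ is not a square in $F_v$.

For $v\in S$, the local modules $M_s$ with $s\in\Sigma$ are isomorphic, by isomorphisms that are unique up to scalars. So it makes sense to fix a subspace of $U_v$ as $s$ varies in $\Sigma$. A \emph{Selmer structure} on $\Sigma$ is a collection $\cL=(L_v)_{v\in S}$ of subspaces $L_v\subset U_v$. Its Selmer group and its Selmer ratio are
\begin{align*}
\Sel_\cL(s)&=\{x\in H^1(F,M_s): x_v\in L_v\text{ for }v\in S,\ x_v\text{ unramified for }v\notin S\},\\
c(\cL)&=\prod_{v\in S}\frac{|L_v|}{|H^0(F_v,M_s)|}.
\end{align*}

\begin{definition}\label{def:CL}
We say that $\mathrm{CL}(F,p)$ holds if, for all $S$, $\Sigma$ and $\cL$ as above, the average of $|\Sel_\cL(s)|$ over $s\in\Sigma$ equals $1+c(\cL)$.
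\end{definition}

For $p=3$ this is a form of the theorems of Davenport-Heilbronn \cite{DH} and Datskovsky-Wright \cite{DW}. We need it for structures that do not come from isogenies, so we include the deduction.

\begin{proposition}\label{prop:DH}
The statement $\mathrm{CL}(F,3)$ holds.
\end{proposition}

\begin{proof}
We use the following case of \cite[Theorem 4]{BSW}. Let $n\in\{2,3\}$, and for each $v\in S$ let $\mathcal R_v$ be a set of \'etale $F_v$-algebras of degree $n$. Consider the degree $n$ extensions of $F$ with Galois group $S_n$ whose completions lie in $\mathcal R_v$ for $v\in S$, and whose ramification indices outside $S$ are at most $2$. Weight each by the reciprocal of its number of automorphisms. Then the number whose discriminant away from $S$ has norm at most $X$ is asymptotic to
\begin{equation}\label{eq:BSW}
\kappa X\prod_{v\in S}\ \sum_{R\in\mathcal R_v}\frac1{|\Aut R|},\qquad
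\kappa=\frac12\operatorname*{Res}_{z=1}\zeta_{F,S}(z)\prod_{v\notin S}(1-Nv^{-2}).
\end{equation}
The constant $\kappa$ is the same for $n=2$ and $n=3$.

Write $S_3=\F_3\rtimes\{\pm1\}$. Over any field, a cocycle with values in $M_s$ is the same as a lift of $\chi_s$ to $S_3$. So for $s\neq1$, the pairs $\pm x$ of nonzero classes in $H^1(F,M_s)$ correspond to the cubic fields with quadratic resolvent $F(\sqrt s)$. The class $x$ is unramified outside $S$ exactly when the cubic field is not totally ramified at any place outside $S$. Its discriminant away from $S$ then has norm $H_S(s)$.

For $v\in S$, let $\mathcal R_v$ consist of the cubic algebras given by the classes in $L_v$. The sum $\sum_{R\in\mathcal R_v}|\Aut R|^{-1}$ is $1/6$ times the number of corresponding homomorphisms to $S_3$. There are $3/|H^0(F_v,M_s)|$ coboundaries, so this sum equals
\[
\frac12\cdot\frac{|L_v|}{|H^0(F_v,M_s)|}.
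\]
The single quadratic algebra that $\Sigma$ prescribes at $v$ contributes $1/2$. Finally, quadratic fields have weight $1/2$ in \eqref{eq:BSW}, while the cubic fields have weight $1$. So there are on average $c(\cL)/2$ cubic fields for each $s\in\Sigma$, and hence $c(\cL)$ nonzero Selmer classes.
\end{proof}

Now let $\phi\colon A\to A'$ be an isogeny over $F$ whose kernel $W$ is isomorphic to $M_{s_0}$ for some $s_0$. Every $3$-isogeny is of this form. Let $S$ contain the places of bad reduction of $A$. The twisted isogeny $\phi_s$ has kernel $W_s\simeq M_{s_0s}$. Multiplication by $s_0$ permutes the local classes and preserves $H_S$, so we may use $W_s$ in place of $M_s$ in everything above. Put
\[
L_v(\phi_s)=\ker\bigl(H^1(F_v,W_s)\to H^1(F_v,A_s)\bigr)\simeq A'_s(F_v)/\phi_sA_s(F_v).
\]
For $v\notin S$ this is the unramified subgroup: either $A_s$ has good reduction at $v$, or $\chi_s$ is ramified at $v$ and $H^1(F_v,W_s)=0$. On each local class, therefore, $\Sel_{\phi_s}(A_s)$ is the Selmer group of the structure $(L_v(\phi_s))_{v\in S}$. The ratio of this structure is the global Selmer ratio $c(\phi_s)=\prod_vc_v(\phi_s)$ of \cite{BKLOS1,BKLOS2}.

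To pass from Selmer groups to Tate-Shafarevich groups, we use Smith's bound on ranks.

\begin{theorem}[Smith]\label{thm:smith}
Let $J$ be the Jacobian of $y^2=f(x)$, where $f\in F[x]$ has degree $2g+1\geq3$ and Galois group $S_{2g+1}$. Then $100\%$ of the quadratic twists of $J$ have rank at most $1$.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.14]{Smith2}, if $J[2^\infty]$ is in the ``alternating case'' of that paper, then $100\%$ of the favored twists in each local class have $2^\infty$-Selmer corank at most $1$. For $g=1$ the conditions are verified in \cite[Example 3.3]{Smith2}.

In general, $J[2]$ is absolutely irreducible. Hence every twist is favored, the module is uncofavored, and $J[2]$ has no nontrivial equivariant automorphism. The alternating structure comes from the theta divisor, which is rational and symmetric because the curve has a rational Weierstrass point. A universal Selmer element vanishes on every procyclic subgroup, so it is inflated from $H^1(S_{2g+1},J[2])$. This group is zero by Shapiro's lemma, since the permutation module $\F_2^{2g+1}$ is $J[2]\oplus\F_2$.
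\end{proof}

\section{Exploiting reciprocity}\label{sec:reciprocity}

For a Selmer structure $\cL$, let $2m_v$ be the rank of the restriction of $\langle\ ,\ \rangle_v$ to $L_v$, and put $m(\cL)=\sum_{v\in S}m_v$. The following theorem is the heart of the paper.

\begin{theorem}\label{thm:key}
Assume $\mathrm{CL}(F,p)$, which holds if $p=3$. Let $\cL$ be a Selmer structure on a local class $\Sigma$ with $m=m(\cL)\geq1$. Then the set of $s\in\Sigma$ with $\Sel_\cL(s)\neq0$ has lower density at least $p^{-m}c(\cL)$ in $\Sigma$, and upper density at most $c(\cL)/(p-1)$.
\end{theorem}

\begin{proof}
The upper bound holds because a nonzero Selmer group has at least $p-1$ nonzero elements.

For the lower bound, choose $w\in S$ with $m_w\geq1$. Write $L_w=P\oplus Q$, where $P$ is a plane on which $\langle\ ,\ \rangle_w$ is nondegenerate and $Q$ is its orthogonal complement in $L_w$. Let $N_w$ be a maximal isotropic subspace of $Q$. For the other $v\in S$, let $N_v$ be a maximal isotropic subspace of $L_v$. Then $N_w$ has codimension $m_w+1$ in $L_w$, and every other $N_v$ has codimension $m_v$ in $L_v$.

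Let $\cN_0=(N_v)_{v\in S}$, and let $\cN_1$ be obtained from $\cN_0$ by replacing $N_w$ with $P\oplus N_w$. Put $c_0=p^{-m-1}c(\cL)$, so that
\[
c(\cN_0)=c_0,\qquad c(\cN_1)=p^2c_0 .
\]
Write $V_i(s)=\Sel_{\cN_i}(s)$. Then $V_0(s)\subset V_1(s)\subset\Sel_\cL(s)$.

Localization at $w$, followed by projection, gives a map $\pi\colon V_1(s)\to P$ with kernel $V_0(s)$. For $x,y\in V_1(s)$, the local invariants of $x\cup y\in H^2(F,\mu_p)$ sum to zero. Each invariant away from $w$ vanishes, because the $N_v$ and the unramified subgroups are isotropic. At $w$, the space $N_w$ is isotropic and orthogonal to $P$. Hence
\[
0=\sum_v\langle x_v,y_v\rangle_v=\langle\pi x,\pi y\rangle_w .
\]
So the image of $\pi$ is isotropic in $P$, and the index $[V_1(s):V_0(s)]$ is $1$ or $p$.

Now consider
\[
D(s)=\frac{|V_1(s)|-p\,|V_0(s)|+p-1}{p-1}.
\]
If the index is $p$, then $D(s)=1$ and $\Sel_\cL(s)\neq0$. If the index is $1$, then $D(s)=1-|V_0(s)|\leq0$. Thus $D$ is bounded above by the indicator function of the set in the theorem. By $\mathrm{CL}(F,p)$, the average of $D$ over $\Sigma$ is
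\[
\frac{(1+p^2c_0)-p(1+c_0)+p-1}{p-1}=p\,c_0=p^{-m}c(\cL).\qedhere
\]
\end{proof}

\begin{remark}
When $p=3$ and $m=1$, the theorem places the proportion between $c(\cL)/3$ and $c(\cL)/2$. When $m=0$, the argument gives no lower bound. This happens for the everywhere unramified structure, which governs class groups. It is also the reason for the hypothesis on reduction in Theorem \ref{thm:general}.
\end{remark}

\section{Local conditions at places of toric and ordinary reduction}\label{sec:local}

To apply Theorem \ref{thm:key}, we need a place at which $L_v(\phi_s)$ is not isotropic. We will find places where it is the whole of a nonzero $U_v$. Throughout this section, $v$ is a finite place at which $A$ has semistable reduction.

By Raynaud's uniformization \cite{BL}, there is a Galois-equivariant homomorphism $T(\overline F_v)\to A(\overline F_v)$ that is injective on torsion. Here $T$ is the unramified torus lifting the toric part of the reduction. For an elliptic curve this is Tate's uniformization.

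\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item If $A[p]\subset A(F_v)$, then $T$ is split.
\item If $T$ is split and $\phi$ has kernel $W\subset T[p]$, then $L_v(\phi_s)=H^1(F_v,W_s)$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group acts on the character lattice $X$ of $T$ through a finite quotient. In (1) it acts trivially on $X/pX=\Hom(T[p],\mu_p)$. Since $p\geq3$, it acts trivially on $X$, by Minkowski's lemma.

In (2), the map $H^1(F_v,W_s)\to H^1(F_v,A_s)$ factors through $H^1(F_v,T_s)$. The torus $T_s$ splits over $F_v(\sqrt s)$, so this group is killed by $2$, by Hilbert's Theorem 90. As $p$ is odd, the map is zero.
\end{proof}

For any isogeny $\psi\colon A\to B$ over $F_v$, let $\alpha_v(\psi)$ be the index of $\psi^*\omega_B$ in $\omega_A$. Here $\omega$ denotes the $\cO_v$-module of invariant differentials on the N\'eron model. This index is multiplicative in $\psi$, and it is unchanged by an unramified twist. Schaefer's formula \cite[Lemma 3.8]{Schaefer} states that
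\begin{equation}\label{eq:schaefer}
c_v(\psi):=\frac{|B(F_v)/\psi A(F_v)|}{|A(F_v)[\psi]|}=\alpha_v(\psi)\,\frac{c_v(B)}{c_v(A)},
\end{equation}
where $c_v(A)$ and $c_v(B)$ are the Tamagawa numbers. We define $L_v(\psi_s)$ just as for isogenies of degree $p$.

\begin{lemma}\label{lem:abovep}
Suppose that $v\mid p$ and $A[p]\subset A(F_v)$. Let $F_v(\sqrt s)$ be the unramified quadratic extension of $F_v$.
\begin{enumerate}
\item If $\psi\colon A\to B$ is an isogeny with kernel in $A[p]$, then $\dim L_v(\psi_s)$ is even.
\item If $A$ has good reduction of positive $p$-rank at $v$, then there is an isogeny $\phi$ out of $A$, of degree $p$, with $L_v(\phi_s)=U_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:toric}(1), the toric part of the reduction is split for $A$, and hence for every variety isogenous to $A$. So Frobenius acts trivially on the component groups of $A$ and $B$ \cite[Th\'eor\`eme 11.5]{SGA7}. It acts by $-1$ on those of $A_s$ and $B_s$, whose Tamagawa numbers are therefore powers of $2$. The other terms of \eqref{eq:schaefer} are powers of $p$, and $A_s(F_v)[p]=0$. It follows that
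\begin{equation}\label{eq:alpha}
|L_v(\psi_s)|=\alpha_v(\psi).
\end{equation}

Factor $\psi$ into isogenies of degree $p$. Each factor $\theta$ is an isogeny between semistable varieties, and its kernel consists of rational points. On the identity components of the N\'eron models, $\theta$ is flat and quasi-finite. The identity component $\mathcal G$ of its kernel is thus a finite flat group scheme of order $1$ or $p$, and $\alpha_v(\theta)=|\omega_{\mathcal G}|$. If the order is $p$, then by Oort and Tate \cite{OT} we have $\mathcal G=\operatorname{Spec}\cO_v[x]/(x^p-ax)$ with $a\neq0$, so that $\omega_{\mathcal G}=\cO_v/a\cO_v$. The points of $\mathcal G$ are rational, so $a$ is a $(p-1)$st power. Hence $\alpha_v(\theta)$ is an even power of $p$, and \eqref{eq:alpha} gives (1).

In (2), the $p$-torsion of the abelian scheme over $\cO_v$ contains a nonzero subgroup scheme of multiplicative type. Let $W$ be a subgroup of order $p$ of its generic fibre, and let $\phi$ have kernel $W$. The closure of $W$ is an \'etale twist of $\mu_p$, so $\alpha_v(\phi)=|\cO_v/p\cO_v|=p^{[F_v:\Q_p]}$. By \eqref{eq:dimU} this is the order of $U_v$, and \eqref{eq:alpha} gives (2).
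\end{proof}

\section{Elliptic curves with a $3$-isogeny}\label{sec:elliptic}

In this section $p=3$. At a place of potentially multiplicative reduction, a quadratic twist of $E$ is a Tate curve. The image of $\mu_3$ under the uniformization is a subgroup of $E[3]$, which we call the \emph{Tate line}. We prove Theorem \ref{thm:elliptic} in the following more general form.

\begin{theorem}\label{thm:isogeny}
Let $F$ contain $\mu_3$, and let $\phi\colon E\to E'$ be a $3$-isogeny of elliptic curves over $F$. Suppose that $E$ has potentially multiplicative reduction at two places $w\neq w'$, and that $\ker\phi$ is the Tate line at $w$. Then $\dim\Sel_3(E_s)\geq2$ for a positive proportion of $s$. If moreover $\Gal(F(E[2])/F)\simeq S_3$, then Conjecture \ref{conj} holds for $E/F$ and $n=3$.
\end{theorem}

\begin{proof}
For all but finitely many $s$, neither $E_s$ nor $E'_s$ has a rational point of order $3$. For these $s$, the group $\Sel_{\phi_s}(E_s)$ injects into $\Sel_3(E_s)$. By Cassels' parity formula \cite[Proposition 2.2]{BKLOS2}, we also have
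\begin{equation}\label{eq:parityE}
\dim\Sel_3(E_s)\equiv\log_3c(\phi_s)\pmod 2 .
\end{equation}

We choose a local class $\Sigma$. At $w$ we require $E_s$ to have split multiplicative reduction. Then $\ker\phi_s\simeq\mu_3$ is a trivial module at $w$, so its local $H^1$ is nonzero by \eqref{eq:dimU}. By Lemma \ref{lem:toric}(2), $L_w(\phi_s)$ is this whole space, so it is not isotropic. At the places of $S$ other than $w$ and $w'$, we make an arbitrary choice.

At $w'$ we may make the reduction of $E_s$ either split or non-split multiplicative. These two choices differ by an unramified twist, so they give the same $\alpha_{w'}$. The quotient of Tamagawa numbers in \eqref{eq:schaefer} is $3^{\pm1}$ in the split case and $1$ in the non-split case. So one of the two choices makes $\log_3c(\phi_s)$ even, and we take that one.

By Theorem \ref{thm:key}, $\Sel_{\phi_s}(E_s)\neq0$ for a positive proportion of $s\in\Sigma$. For all but finitely many of these, $\Sel_3(E_s)$ is nonzero and has even dimension. This proves the first claim. The second follows from Theorem \ref{thm:smith} and \eqref{eq:descent}.
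\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $W$ be the kernel of a $3$-isogeny over $F$, and let $q$ be a prime dividing the denominator of $j(E)$. Each embedding $\iota\colon\overline\Q\to\overline\Q_q$ determines a Tate line $W_\iota\subset E[3]$, and $W_{\iota\sigma}=\sigma^{-1}W_\iota$ for $\sigma\in\Gal(\overline\Q/\Q)$. By transitivity, there are embeddings $\iota$ and $\iota'$ with $W_\iota=W$ and $W_{\iota'}\neq W$. They induce different places of $F$, because $\Gal(\overline\Q/F)$ preserves $W$. So Theorem \ref{thm:isogeny} applies.
\end{proof}

\section{Tate-Shafarevich groups of abelian varieties}\label{sec:abelian}

Let $A/F$ be principally polarized of dimension $g\geq1$, with $A[p]\subset A(F)$. Let $C\subset A[p]$ be a maximal isotropic subgroup for the Weil pairing, and let $\psi\colon A\to A/C$ be the quotient map. As before, $S$ contains the places of bad reduction. We first need a substitute for \eqref{eq:parityE}. Its proof follows the method of \cite{KMR}.

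\begin{lemma}\label{lem:parity}
For every $s$,
\[
\dim\Sel_p(A_s)\equiv\sum_{v\in S}\Bigl(\frac g2\dim U_v+\dim L_v(\psi_s)\Bigr)\pmod2 .
\]
\end{lemma}

\begin{proof}
Put $U=\bigoplus_{v\in S}U_v$, and write $\dim U=2d$. Consider the map to $U$ from the group of classes in $H^1(F,M_s)$ that are unramified outside $S$. Let $R$ be its kernel and $I$ its image. The local cohomology vanishes at the places outside $S$ where $\chi_s$ ramifies. So Poitou-Tate duality shows that $I$ is its own orthogonal complement, and $\dim I=d$.

We have $A_s[p]=M_s\otimes A[p]$, with trivial action on the second factor. The sum of its local cohomology groups over $S$ is therefore $U\otimes A[p]$. The Tate pairing on this space is the tensor product of two nondegenerate alternating pairings, so it is nondegenerate and symmetric. The three subspaces
\[
X=I\otimes A[p],\qquad Y=\bigoplus_{v\in S}A_s(F_v)/pA_s(F_v),\qquad Z=U\otimes C
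\]
are maximal isotropic, of dimension $2dg$. For $Y$ this is Tate's local duality.

The maximal isotropic subspaces of a split orthogonal space of even dimension fall into two families. Two of them lie in the same family exactly when their intersection has even codimension in each. Since $2dg$ is even, it follows that
\[
\dim(X\cap Y)\equiv\dim(X\cap Z)+\dim(Y\cap Z)\pmod2 .
\]
Here $X\cap Z=I\otimes C$ has dimension $dg$, and $Y\cap Z=\bigoplus_{v\in S}L_v(\psi_s)$. Finally, there is an exact sequence
\[
0\to R\otimes A[p]\to\Sel_p(A_s)\to X\cap Y\to0,
\]
whose first term has even dimension.
\end{proof}

\begin{theorem}\label{thm:explicit}
Assume $\mathrm{CL}(F,p)$, which holds if $p=3$, and assume that $4\mid[F:\Q]$. Let $A/F$ be a semistable, principally polarized abelian variety with $A[p]\subset A(F)$. Suppose that
\begin{enumerate}
\item[(a)] at some place above $p$, the reduction of $A$ is bad or has positive $p$-rank; or
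\item[(b)] $A$ has bad reduction at two places not above $p$.
\end{enumerate}
Then $\dim\Sel_p(A_s)$ is even and at least $2$ for a positive proportion of $s$.
\end{theorem}

\begin{proof}
Let $S_0\subset S$ be a set of finite places not above $p$. Let $\Sigma(S_0)$ be the local class of those $s$ that are squares at the places of $S_0$, and that give the unramified quadratic extension at every other finite place of $S$.

We evaluate the sum in Lemma \ref{lem:parity} on this class. Places that are neither in $S_0$ nor above $p$ have $U_v=0$. By \eqref{eq:dimU} and Lemma \ref{lem:abovep}(1), the places above $p$ together contribute $g[F:\Q]/2$ plus an even number, and this total is even. Each $w\in S_0$ contributes an integer $\epsilon_w$ that depends only on $w$. Hence
\[
\dim\Sel_p(A_s)\equiv\sum_{w\in S_0}\epsilon_w\pmod2\qquad\text{for }s\in\Sigma(S_0).
\]

In case (a), take $S_0=\emptyset$, and let $w$ be the given place above $p$. In case (b), let $w_1,w_2$ be the two places. At least one of $\epsilon_{w_1}$, $\epsilon_{w_2}$ and $\epsilon_{w_1}+\epsilon_{w_2}$ is even. So we may choose a nonempty $S_0\subset\{w_1,w_2\}$ with even sum, and we let $w$ be any place in $S_0$. In both cases, $\dim\Sel_p(A_s)$ is even on $\Sigma(S_0)$, and $U_w\neq0$ by \eqref{eq:dimU}.

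There is an isogeny $\phi$ out of $A$, of degree $p$, with $L_w(\phi_s)=U_w$. This follows from Lemma \ref{lem:toric} if the reduction at $w$ is bad, and from Lemma \ref{lem:abovep}(2) if it is good. The isogeny is defined over $F$, since $A[p]\subset A(F)$. By Theorem \ref{thm:key}, $\Sel_{\phi_s}(A_s)\neq0$ for a positive proportion of $s\in\Sigma(S_0)$. This group injects into $\Sel_p(A_s)$, because $\ker\phi_s$ is a direct summand of $A_s[p]$. So $\Sel_p(A_s)$ is nonzero and of even dimension for these $s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:allp}]
Choose $F_0\supset K(A[p])$ with $4\mid[F_0:\Q]$, over which $A$ is semistable. If $A$ then has a place of bad reduction, enlarge $F_0$ by a quadratic extension in which that place splits. The hypothesis on $A$ now gives (a) or (b) of Theorem \ref{thm:explicit}. All of these properties pass to every finite extension $F$ of $F_0$, which proves the claim about Selmer groups.

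For $s\neq1$ we have $A_s(F)[p]=0$. So if $A_s$ has rank at most $1$ and $\dim\Sel_p(A_s)\geq2$, then \eqref{eq:descent} gives $\Sha(A_s)[p]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Modulo $q$, the polynomial $f$ has one double root and no other repeated root. So $J$ has semistable reduction of toric rank $1$ at $q$, and some element $\sigma$ of the inertia group acts on the roots of $f$ as a transposition. By semistability, $(\sigma-1)^2=0$ on $J[3]$. Hence $\sigma^3$ fixes $K_1=\Q(J[3])$ and still acts as a transposition. The Galois group of $f$ over $K_1$ is therefore a normal subgroup of $S_{2g+1}$ containing a transposition, so it is all of $S_{2g+1}$. Let $N$ be the splitting field of $f$ over $K_1$.

For each place $v\mid3$ of $K_1$, choose a finite extension $R_v$ of $K_{1,v}$ over which $J$ is semistable. Let $r$ be a multiple of $4$ and of all the degrees $[R_v:K_{1,v}]$. By weak approximation and Krasner's lemma, there is an extension $F_0/K_1$ of degree $r$ such that:
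\begin{itemize}
\item for each $v\mid3$, the algebra $F_0\otimes_{K_1}K_{1,v}$ is a product of copies of $R_v$;
\item some place above $q$ splits completely in $F_0$;
\item some prime that is unramified in $N$ is totally ramified in $F_0$.
\end{itemize}
The last condition gives $F_0\cap N=K_1$, so $f$ has Galois group $S_{2g+1}$ over $F_0$. The first condition makes $J$ semistable above $3$. It is semistable elsewhere by Raynaud's criterion \cite[Proposition 4.7]{SGA7}, since $J[3]$ is rational. The second condition gives two places of bad reduction not above $3$.

So Theorem \ref{thm:explicit} applies with $p=3$ over every finite extension $F$ of $F_0$. If $f$ has Galois group $S_{2g+1}$ over $F$, we conclude by Theorem \ref{thm:smith} and \eqref{eq:descent}.
\end{proof}

\begin{remark}
By Hilbert's irreducibility theorem, $100\%$ of monic $f$ of a given degree have symmetric Galois group. The density of those $f$ whose discriminant is exactly divisible by $q$ is $1/q+O(1/q^2)$. These congruence conditions are independent and $\sum 1/q$ diverges. So $100\%$ of $f$ satisfy the hypotheses of Theorem \ref{thm:hyper}.
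\end{remark}

\section{Example}\label{sec:example}

We prove Corollary \ref{cor:11}. The curve $E\colon y^2+y=x^3-x^2$ has conductor $11$ and discriminant $-11$. It is ordinary at $3$, and its mod $2$ and mod $3$ representations are surjective. The only quadratic subfields of $\Q(E[2])$ and $\Q(E[3])$ are $\Q(\sqrt{-11})$ and $\Q(\sqrt{-3})$ respectively. So these two division fields are linearly disjoint.

First let $F$ be any number field containing $\mu_3$ over which $E$ has a $3$-isogeny $\phi$, with kernel $W$. Put $d=[F:\Q]$. The local ratios $c_v(\phi_s)$ are as follows; see \cite[Table 1]{DD} and \cite[\S\S2, 7]{BKLOS2}.
\begin{itemize}
\item At each of the $d/2$ complex places, the ratio is $1/3$.
\item At $v\mid3$, the ratio is $3^{[F_v:\Q_3]}$ if $W$ lies in the formal group of $E$, and $1$ otherwise.
\item At $v\mid11$, the ratio is $1$ unless $E_s$ has split multiplicative reduction. In the split case it is $3$ if $W$ is the Tate line, and $1/3$ otherwise.
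\item At all other places, the ratio is $1$.
\end{itemize}
The Galois group permutes the four lines of $E[3]$ transitively. So the places above $3$ at which $W$ lies in the formal group have total degree $d/4$. The same holds for the places above $11$ at which $W$ is the Tate line. Every place above $3$ or $11$ has even degree, because $\mu_3\subset F$. Therefore
\[
\log_3c(\phi_s)\leq-\frac d2+\frac d4+\frac d8=-\frac d8<0
\]
for every $s$. The Selmer ratio of $\phi_s$ thus never forces a Selmer element to exist, however large $F$ is.

Now let $F$ be the field of Corollary \ref{cor:11}, so that $d=8$. Inertia at $11$ fixes the Tate line and permutes the other three lines cyclically, and $11$ is inert in $\Q(\mu_3)$. So $F$ has exactly two places above $11$. Let $\Omega$ be the set of $s$ for which $E_s$ has split multiplicative reduction at neither. By \eqref{eq:BSW}, a given unramified square class at a place $v\nmid2$ has density $Nv/(2Nv+2)<1/2$, and conditions at different places are independent. So $\Omega$ has density greater than $1/4$.

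On each local class in $\Omega$ we have $c(\phi_s)=3^{-4+2}=1/9$. We claim that $m=1$. There is a single place $v_0\mid3$ at which $W$ lies in the formal group, and it has degree $2$. At every other finite place the local ratio is $1$, so $L_v(\phi_s)$ has dimension at most $1$ and is isotropic. At $v_0$ the local ratio is $9$. By \eqref{eq:dimU}, $L_{v_0}(\phi_s)$ is then either a whole symplectic plane or a hyperplane in a symplectic space of dimension $4$. In both cases the pairing has rank $2$ on it, which proves the claim.

By Theorem \ref{thm:key}, the set of $s\in\Omega$ with $\Sel_{\phi_s}(E_s)\neq0$ has lower density at least $1/27$ and upper density at most $1/18$ in $\Omega$. By \eqref{eq:parityE}, all but finitely many of these $s$ have $\dim\Sel_3(E_s)\geq2$. Since $F\subset\Q(E[3])$, we have $\Gal(F(E[2])/F)\simeq S_3$, so Theorem \ref{thm:smith} shows that $100\%$ of them have $\Sha(E_s)[3]\neq0$. The lower density of such twists exceeds $\frac14\cdot\frac1{27}=\frac1{108}$. \qed

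\begin{thebibliography}{99}

\bibitem{BKLOS1} M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver and A.~Shnidman, \emph{$3$-isogeny Selmer groups and ranks of abelian varieties in quadratic twist families over a number field}, Duke Math. J. \textbf{168} (2019).

\bibitem{BKLOS2} M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver and A.~Shnidman, \emph{Elements of given order in Tate-Shafarevich groups of abelian varieties in quadratic twist families}, Algebra Number Theory \textbf{15} (2021); arXiv:1904.00116.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991).

\bibitem{BFS} N.~Bruin, E.~V. Flynn and A.~Shnidman, \emph{Genus two curves with full $\sqrt3$-level structure and Tate-Shafarevich groups}, Selecta Math. \textbf{29} (2023).

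\bibitem{Cassels} J.~W.~S. Cassels, \emph{Arithmetic on curves of genus $1$. VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965).

\bibitem{DW} B.~Datskovsky and D.~J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988).

\bibitem{DH} H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971).

\bibitem{Delaunay} C.~Delaunay, \emph{Heuristics on Tate-Shafarevitch groups of elliptic curves defined over $\Q$}, Experiment. Math. \textbf{10} (2001).

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, \emph{Local invariants of isogenous elliptic curves}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{SGA7} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. \textbf{288}, Springer, 1972.

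\bibitem{KMR} Z.~Klagsbrun, B.~Mazur and K.~Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. \textbf{178} (2013).

\bibitem{LST} M.~Lipnowski, W.~Sawin and J.~Tsimerman, \emph{Cohen-Lenstra heuristics and bilinear pairings in the presence of roots of unity}, preprint, 2020.

\bibitem{OT} F.~Oort and J.~Tate, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970).

\bibitem{PR} B.~Poonen and E.~Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{Schaefer} E.~F. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory \textbf{56} (1996).

\bibitem{SS} A.~Shnidman and A.~Siad, \emph{Hecke reciprocity and class groups}, arXiv:2506.13749.

\bibitem{SW} A.~Shnidman and A.~Weiss, \emph{Elements of prime order in Tate-Shafarevich groups of abelian varieties over $\Q$}, Forum Math. Sigma \textbf{10} (2022).

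\bibitem{Smith1} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.

\bibitem{Smith2} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, arXiv:2207.05143.

\end{thebibliography}
\end{document}
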